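\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\ve{\varepsilon}\def\crt{^{CRT}}
\def\cO{\mathcal O}\def\cE{\mathcal E}
\DeclareMathOperator{\tor}{Tor}\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Real C*-Algebras and the Extension Problem\\ in the United K\"unneth Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boersema's K\"unneth formula describes the united $K$-theory of a tensor product of real C*-algebras only up to an extension, which need not split. We determine this extension and obtain an algebraic presentation of $K\crt(A\otimes B)$ in terms of $K\crt(A)$ and $K\crt(B)$. We prove that the extension has order at most two, and we give a necessary and sufficient condition for it to split. These results hold whenever the complexification of $A$ satisfies the complex K\"unneth formula, and this hypothesis cannot be weakened.

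As an application, we compute the united $K$-theory of tensor products of the real forms of the Cuntz algebras $\cO_n$ with $n$ odd, including the exotic forms.
\end{abstract}

\section*{Introduction}

In 2002, Boersema \cite{Boe} extended Bousfield's united $K$-theory \cite{Bou} to real C*-algebras and constructed an exact sequence
\begin{equation}\label{KF}
0\to K\crt(A)\otimes K\crt(B)\xrightarrow{\alpha}K\crt(A\otimes B)\xrightarrow{\partial}\tor(K\crt(A),K\crt(B))\to0
\end{equation}
for $\C\otimes A$ in the bootstrap category $\mathcal N$. Here $A\otimes B$ is the spatial tensor product, the outer terms are formed in the category of $CRT$-modules, and $\partial$ has degree $-1$.

Schochet's sequence for complex C*-algebras \cite{Sch} splits, so its outer terms determine its middle term. Sequence (\ref{KF}) need not split, even as a sequence of groups. For real Cuntz algebras, the resulting extension problems are solved one at a time in \cite{Boe}. The later universal coefficient theorem \cite{Boe2} implies that, for bootstrap algebras, the middle term depends only on $K\crt(A)$ and $K\crt(B)$. To our knowledge, however, neither a formula for it nor a criterion for splitting has been given. This paper provides both.

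A complex C*-algebra $D$ is in the \emph{K\"unneth class} if $K_*(D)\otimes K_*(D')\to K_*(D\otimes_\C D')$ is bijective for every separable complex $D'$ with free $K$-theory. This class contains $\mathcal N$. It also contains many non-nuclear algebras, such as the reduced C*-algebras of non-amenable discrete groups satisfying the Baum--Connes conjecture with coefficients \cite{CEO}.

\begin{main}
Let $A$ be a real C*-algebra. Sequence (\ref{KF}) exists and is exact for every real C*-algebra $B$ if and only if $\C\otimes A$ is in the K\"unneth class. In that case the following hold.
\begin{enumerate}
\item[\rm(1)] The module $K\crt(A\otimes B)$ has an explicit presentation, constructed algebraically from $K\crt(A)$ and $K\crt(B)$. The same data determine the whole sequence up to isomorphism.
\item[\rm(2)] Twice the class of the extension is zero.
\item[\rm(3)] The sequence splits if and only if complex conjugation acts on $\tor(KU_*(A),KU_*(B))$ with vanishing Tate cohomology and the complex part of the sequence has a splitting that commutes with conjugation and Bott periodicity.
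\end{enumerate}
\end{main}

The precise form of (1) is Theorem~\ref{formula}. For finitely generated $K$-groups it reduces the problem to a finite calculation with integer matrices. The second condition in (3) is automatic when the complex $K$-theory of each factor lies in a single parity, but it cannot be omitted in general.

The relaxation of the hypothesis is the easy part. It uses the familiar descent from complex to real $K$-theory found in \cite{Boe} and \cite{Schick}; see \cite{AS} for a recent spectrum-level treatment of K\"unneth maps. The rest builds on two earlier ideas. Hewitt \cite{Hew} showed that an acyclic $CRT$-module is determined by a smaller object, its core. We use a variant of the core and reprove that result in a form which supplies a convenient resolution. The second idea, due to Bousfield and Franke, is that sparse homotopy groups permit algebraic models (see \cite{Wol} and \cite{Pat}). We apply it to two consecutive homotopy groups at a time. This is enough because the core of a tensor product can be read off inside the left-hand term of (\ref{KF}).

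Section~\ref{s1} collects background. Section~\ref{s2} treats cores and resolutions, and Section~\ref{s3} constructs chain models and compares their tensor products with those of $K$-theory spectra. The main theorem is proved in Section~\ref{s4} and applied in Section~\ref{s5}.

\section{United $K$-Theory}\label{s1}

\subsection{$CRT$-Modules}

We follow \cite[Section 1]{Boe}, abbreviating $\psi_U,\beta_U,\eta_O$ to $\psi,\beta,\eta$. A $CRT$-module $M$ has graded parts $M^O,M^U,M^T$ and operations
$$M^O_n\xrightarrow{\ve}M^T_n\xrightarrow{\zeta}M^U_n,\qquad M^U_n\xrightarrow{\gamma}M^T_{n-1}\xrightarrow{\tau}M^O_n,$$
with composites $c$ and $r$. We use the following relations freely:
\begin{align*}
rc&=2&cr&=1+\psi&\ve r\zeta&=1+\psi_T&\gamma c\tau&=1-\psi_T\\
\zeta\gamma&=0&\gamma\psi&=\gamma&\psi\zeta&=\zeta&\tau\beta_T\ve&=0\\
\eta&=\tau\ve&\eta_T&=\gamma\beta\zeta&\ve\eta&=\eta_T\ve&\eta\tau&=\tau\eta_T\\
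c\eta&=0=\eta r&\zeta\beta_T&=\beta^2\zeta&\gamma\beta^2&=\beta_T\gamma&c\tau\beta_T&=\beta^2c\tau.
\end{align*}
In particular,
\begin{equation}\label{detect}
\zeta(\ve rw_0+\gamma w_1)=(1+\psi)w_0,\qquad c\tau(\ve rw_0+\gamma w_1)=(1+\psi)w_1.
\end{equation}
The module is \emph{acyclic} if the three periodic sequences with successive maps
$$(1-\psi,\ \gamma,\ \zeta),\qquad(\eta,\ c,\ r\beta^{-1}),\qquad(\eta^2,\ \ve,\ \tau\beta_T^{-1})$$
are exact. Every $K\crt(A)$ is acyclic. If two terms of a short exact sequence are acyclic, so is the third.

Let $G=\{1,\psi\}$, $\Lambda_0=\Z[\beta^{\pm1}]$ and $\Lambda=\Lambda_0\oplus\Lambda_0\psi$, where $\psi\beta=-\beta\psi$. Each $M^U$ is a graded $\Lambda$-module. We need the following results of \cite[Sections 2, 3]{Bou} and \cite[Sections 2.1, 3]{Boe}.
\begin{enumerate}
\item[(F1)] Free modules are sums of the modules $F(b,n,\R)$, $F(b,n,\C)$, $F(b,n,T)$ on a real, complex or self-conjugate generator $b$ of degree $n$. These are shifts of $K\crt(\R)$, $K\crt(\C)$, $K\crt(T)$. Their complex parts are $\Lambda_0cb$, $\Lambda b$ and $\Lambda_0\zeta b\oplus\Lambda_0c\tau b$.
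\item[(F2)] Projective modules are free, and so are acyclic modules whose complex part is free abelian. Acyclic modules have projective and injective dimension at most one.
\item[(F3)] A morphism of acyclic modules is bijective if its complex part is.
\item[(F4)] For acyclic $M$, the complex parts of $M\otimes N$ and $\tor(M,N)$ are $M^U\otimes_{\Lambda_0}N^U$ and $\tor^{\Lambda_0}(M^U,N^U)$. A free module tensored with an acyclic one is acyclic.
\item[(F5)] The complex part of $F(b,n,\C)\otimes N$ is $W\oplus\psi W$, where $W=b\otimes N^U$. Its real part is $rW$ and its self-conjugate part is $\ve rW+\gamma W$. For free $M$, and hence for all $M$, the group $(M\otimes N)^T$ is generated by pure tensors and the images of $\gamma$ and $\ve r$.
\end{enumerate}

\subsection{$KO$-Modules}

The $K$-theory of real C*-algebras lifts to a lax symmetric monoidal functor $\mathbf K$ with values in module spectra over $KO=\mathbf K(\R)$. It takes extensions to cofibre sequences and preserves filtered colimits (see \cite[Section 2]{LNS} or \cite{AS}). Its products for maximal tensor products induce products for spatial ones. Tensor products of $KO$-modules are taken over $KO$.

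Put $KU=\mathbf K(\C)$ and $KT=\mathbf K(T)$. By \cite[Section 1.4]{Boe}, the algebras $\C$ and $T$ are the cones of $\eta$ and $\eta^2$ in $KK$-theory. Thus $KU\otimes\mathbf K(A)\simeq\mathbf K(\C\otimes A)$, and likewise for $T$. For a $KO$-module $X$ we put $X_\C=KU\otimes X$ and
$$\pi\crt X=\{\pi_*X,\ \pi_*X_\C,\ \pi_*(KT\otimes X)\},$$
so that $\pi\crt\mathbf K(A)=K\crt(A)$. The following lemma is standard (compare \cite{Wol}).

\begin{lemma}\label{realize}
Each free $CRT$-module $F$ equals $\pi\crt\mathbf F$ for a sum $\mathbf F$ of shifts of $KO$, $KU$ and $KT$. Every morphism $F\to\pi\crt X$ is induced by a map $\mathbf F\to X$.
\end{lemma}

\begin{proof}
We may assume that $F$ has a single generator $b$, of degree $n$. Let $\mathbf F$ be $\Sigma^nKO$, $\Sigma^{n-2}KU$ or $\Sigma^{n-3}KT$, according to the type of $b$. Then $\pi\crt\mathbf F\cong F$ by \cite[Section 2.1]{Boe}. The duals of $KU$ and $KT$ are $\Sigma^{-2}KU$ and $\Sigma^{-3}KT$, so $\mathbf F$ represents the corresponding part of $\pi\crt$ in degree $n$. The self-map taking the universal class to $b$ is surjective on $\pi\crt$. It is bijective because the groups are finitely generated. Hence $b$ is also a universal class.
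\end{proof}

\section{Standard Resolutions}\label{s2}

This section is algebraic. We show that every acyclic module has a presentation whose relations all lie in the complex part, and that this presentation can be read off from the core.

\subsection{Reduced Modules}

For a graded $\Lambda$-module $W$, let
$$h_n(W)=\ker(1-\psi)/\im(1+\psi)\quad\text{on }W_n.$$
These are vector spaces over $\Z_2$, with period four under $\beta^2$. Since $\psi\beta=-\beta\psi$, the two Tate cohomology groups of the $G$-module $W_n$ are $h_n(W)$ and $h_{n+2}(W)$.

Let $L$ be the left adjoint of $M\mapsto M^U$. It preserves sums and cokernels, and $L(\Lambda)=F(b,0,\C)$. Hence
$$L(W)^U=W,\qquad L(W)^O=rW,\qquad L(W)^T=\ve rW+\gamma W.$$

Call a $CRT$-module \emph{reduced} if $c$ and $(\zeta,c\tau)$ are injective on it. Sums and submodules of reduced modules are reduced. By (F5) and (\ref{detect}), so is $F(b,n,\C)\otimes N$ for every $N$, and in particular $F(b,n,\C)$ itself.

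\begin{defn}
A \emph{standard resolution} is an exact sequence $0\to Q\to P\to M\to0$ in which $P$ is free and $Q$ is free on complex generators.
\end{defn}

\begin{lemma}\label{Mp}
Let $P$ be free, and let $p\colon P^U\to W$ be a $\Lambda$-linear surjection which is bijective on $h_*$. Let $M(p)$ be the cokernel of $L(\ker p)\to P$. Then $0\to L(\ker p)\to P\to M(p)\to0$ is a standard resolution, and $M(p)$ is acyclic with complex part $W$.
\end{lemma}

\begin{proof}
In each degree, $\ker p$ is free abelian with vanishing Tate cohomology, so it is a projective $\Z G$-module \cite[VI.8]{Brown}. Thus $L(\ker p)$ is projective, and hence free. By (F1), a real or self-conjugate generator would contribute to $h_*$, so all its generators are complex. The map to $P$ is injective because its source is reduced and its complex part is injective. The remaining assertions follow.
\end{proof}

\begin{lemma}\label{reduced}
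Let $J$ be reduced.
\begin{enumerate}
\item[\rm(1)] If $w\in J^U$ and $(1+\psi)w=0$, then $\gamma w=0$.
\item[\rm(2)] If $h_*(J^U)=0$, then $J\cong L(J^U)$. Hence $\Hom_{CRT}(J,E)=\Hom_\Lambda(J^U,E^U)$ for all $E$.
\item[\rm(3)] $J$ is acyclic if and only if $h_*(J^U)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from (\ref{detect}).

Suppose that $h_*(J^U)=0$. For $x\in J^O$, the invariant element $cx$ equals $(1+\psi)w$ for some $w$, so $x=rw$. For $t\in J^T$, write $\zeta t=(1+\psi)w_0$ and $c\tau t=(1+\psi)w_1$. Then $t=\ve rw_0+\gamma w_1$. Thus $L(J^U)\to J$ is onto. If $rw$ or $\ve rw_0+\gamma w_1$ vanishes in $J$, then the elements $w$ or $w_0,w_1$ lie in $\ker(1+\psi)=\im(1-\psi)$. They are therefore killed by $r$ and $\gamma$ in $L(J^U)$. This proves (2). Taking $P$ free on complex generators in Lemma~\ref{Mp} shows that $L(J^U)$ is acyclic.

Conversely, if $J$ is acyclic, then (1) gives $\ker(1+\psi)\subseteq\ker\gamma=\im(1-\psi)$ in every degree. So $h_*(J^U)=0$.
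\end{proof}

\subsection{The Core}

Let $M$ be acyclic and write $h_n=h_n(M^U)$. Every invariant element of $M^U$ has the form $\zeta t$. Define
$$\delta\colon h_n\to h_{n+1},\quad\delta[\zeta t]=[c\tau t],\qquad\qquad I_n=\{[cx]:x\in M^O_n\}\subseteq h_n.$$
If $\zeta t=(1+\psi)w_0$, then $t=\ve rw_0+\gamma w_1$ for some $w_1$. So $\delta$ is well defined by (\ref{detect}). It commutes with $\beta^2$, and $\im\delta\subseteq I\subseteq\ker\delta$. We call $(M^U,\delta,I)$ the \emph{core} of $M$.

Using only the core, choose the following elements of $M^U$:
\begin{itemize}
\item for $0\le n<8$, invariant elements $a_i$ representing a basis of $I_n/\im\delta$;
\item for $0\le n<4$, invariant elements $a_j$ representing a basis of $h_n/\ker\delta$, and invariant elements $a_j'$ representing $\delta[a_j]$;
\item further elements $a_k$, so that all the chosen elements together generate $M^U$ over $\Lambda$.
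\end{itemize}
Let $P$ be free on real generators $b_i$, self-conjugate generators $b_j$ and complex generators $b_k$ of the corresponding degrees. Define $p\colon P^U\to M^U$ by
$$p(cb_i)=a_i,\qquad p(\zeta b_j)=a_j,\qquad p(c\tau b_j)=a_j',\qquad p(b_k)=a_k.$$

\begin{prop}[compare \cite{Hew}]\label{core}
The map $p$ is bijective on $h_*$, and $M\cong M(p)$. Thus $M$ has a standard resolution constructed from its core.
\end{prop}

The proof depends on the following lemma.

\begin{lemma}\label{labels}
In degree $n$ we have $\ker\delta/\im\delta=(I_n/\im\delta)\oplus\beta^{-2}(I_{n+4}/\im\delta)$.
\end{lemma}

\begin{proof}
Suppose that $\delta[\zeta t]=0$. After changing $t$ by an element of $\im\gamma$, we have $c\tau t=0$. Then $\tau t=\eta x=\tau\ve x$ for some $x$. Exactness gives $t=\ve x+\beta_T^{-1}\ve x'$ for some $x'$, so $\zeta t=cx+\beta^{-2}cx'$.

Now suppose that $[cx]=\beta^{-2}[cx']$. After changing $x$ by an element of $\im r$, we have $cx=\beta^{-2}cx'$. Then $\ve x-\beta_T^{-1}\ve x'=\gamma w$ for some $w$. Applying $\tau$ gives $\eta x=rw$, so $\eta^2x=0$. Hence $x\in\im\tau$ and $[cx]\in\im\delta$.
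\end{proof}

\begin{proof}[Proof of Proposition~\ref{core}]
By (F1), the classes of $cb_i,\zeta b_j,c\tau b_j$ form a basis of $h_*(P^U)$ over $\Z_2[\beta^{\pm2}]$. By Lemma~\ref{labels}, their images form a basis of $h_*(M^U)$.

Each $a_i$ lies in $\im c$, because $cr=1+\psi$. For each $j$ choose $t_j$ with $\zeta t_j=a_j$, and change it by an element of $\im\gamma$ so that $c\tau t_j=a_j'$. This shows that $p$ is the complex part of a morphism $P\to M$. By adjunction this morphism kills $L(\ker p)$. The induced map $M(p)\to M$ is bijective by (F3).
\end{proof}

\subsection{Extending Morphisms}

\begin{lemma}\label{extend}
Let $E'\subseteq E$ be $CRT$-modules with the same complex part. Every morphism from $E'$ to an acyclic module $\widetilde E$ extends to $E$.
\end{lemma}

\begin{proof}
By Zorn's lemma it suffices to extend the morphism to a strictly larger submodule when $D=E/E'$ is nonzero. Since $D^U=0$, the operations $2$, $\eta_T$ and $1-\psi_T$ vanish on $D$.

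We claim that $D$ contains either a nonzero $x\in D^O$ with $\ve x=0$, or a nonzero $t\in D^T$ with $\tau t=\tau\beta_Tt=0$. This is clear if $D^O=0$. Otherwise choose $0\ne y\in D^O$ and take the last nonzero term of the sequence $y,\ \ve y,\ \eta y,\ \ve\eta y=0$.

The submodule $S$ generated by this element consists of a single $\Z_2$ and its periodic translates. So $S$ embeds in a free module $F$: in the first case use $\eta^2\in KO_2(\R)$, and in the second use the generator of $KT_1(T)=\Z_2$ \cite[Tables 1, 3]{Boe}. By (F2),
$$\ext^1(S,\widetilde E)\cong\ext^2(F/S,\widetilde E)=0.$$
The morphism therefore extends over the preimage of $S$ in $E$.
\end{proof}

\section{Chain Models and Tensor Products}\label{s3}

We now turn a standard resolution into a chain complex. We then show that the tensor product of two such complexes computes the complex $K$-theory of the product, together with the part of its self-conjugate $K$-theory that we need.

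\subsection{Chain Models}

For a chain complex $C$ of $\Z G$-modules, put
$$H^T_n(C)=\frac{\{(x,y)\in C_n\oplus C_{n+1}:dx=0,\ dy=(1-\psi)x\}}{\{(du,\,(1-\psi)u+dv):u\in C_{n+1},\ v\in C_{n+2}\}}.$$
Define maps between $H_*(C)$ and $H^T_*(C)$ by $\zeta(x,y)=x$, $\gamma y=(0,y)$ and $\tr x=((1+\psi)x,0)$. There is an exact sequence
\begin{equation}\label{HT}
H_{n+1}(C)\xrightarrow{1-\psi}H_{n+1}(C)\xrightarrow{\gamma}H^T_n(C)\xrightarrow{\zeta}H_n(C)\xrightarrow{1-\psi}H_n(C).
\end{equation}
The groups $H^T_*(C)$ are the hypercohomology of a circle with monodromy $\psi$. The cup product is
$$(x,y)\times(x',y')=\bigl(x\otimes x',\ y\otimes x'+(-1)^{|x|}\psi x\otimes y'\bigr).$$

\begin{defn}
Let $0\to Q\to P\to M\to0$ be a standard resolution. Let $C(P)$ be the graded $\Lambda$-module, with $\Lambda$-linear differential, which has one summand for each generator $b$ of $P$:
$$\begin{array}{lll}
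b\text{ real:}&\Lambda_0x_b,&\psi x_b=x_b;\\
b\text{ complex:}&\Lambda x_b;&\\
b\text{ self-conjugate:}&\Lambda x_b\oplus\Lambda y_b,&dy_b=(1-\psi)x_b.
\end{array}$$
Here $x_b$ is a cycle of degree $|b|$. Identify $H_*C(P)$ with $P^U$ by sending $x_b$ to $cb$, $b$ or $\zeta b$ respectively, and $(1+\psi)y_b$ to $c\tau b$. For each generator $q$ of $Q$, adjoin a summand $\Lambda e_q$, where $de_q$ is a cycle representing the image of $q$ in $P^U$. The resulting complex $C$ is a \emph{chain model} of $M$.
\end{defn}

A chain model consists of free abelian groups, and $H_*(C)=P^U/Q^U=M^U$.

To compare it with topology, let $G$ act on $KU$, on its connective cover $ku$, and on $X_\C$ by conjugation. We write $Z_{\ge n}$ and $Z_{[n,n+1]}$ for the truncations of a spectrum or a complex $Z$. Define
$$\Theta_nX=H\Z\otimes_{ku}(X_\C)_{\ge n}.$$
This is an $H\Z$-module with $G$-action, that is, an object of the derived category of $\Z G$. Since $H\Z=ku/\beta$, its underlying spectrum with $G$-action is $(X_\C)_{[n,n+1]}$. Products of connective covers give natural pairings
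$$\Theta_aX\otimes^{\mathbf L}_\Z\Theta_bY\to\Theta_{a+b}(X\otimes Y),$$
which are associative and commutative. Pairing with $\Theta_2KO=\Z\beta$ gives an equivalence $\Z\beta\otimes\Theta_nX\simeq\Theta_{n+2}X$.

\begin{lemma}\label{theta}
There are natural isomorphisms $\pi_n(KT\otimes X)\cong H^T_n(\Theta_nX)$ which respect $\zeta$, $\gamma$ and products, and which carry $\ve r$ to $\tr$ and $\beta_T$ to $\beta^2$.
\end{lemma}

\begin{proof}
The algebra $T$ consists of the sections of the flat bundle over the circle with fibre $\C$ and conjugation as monodromy. Covering the circle by two arcs identifies $KT$, as a $KO$-algebra, with the homotopy fixed points $KU^{h\Z}$, where $\Z$ acts through $G$. These fixed points are a finite limit, so $KT\otimes X\simeq(X_\C)^{h\Z}$. Because the circle has dimension one, $\pi_n$ of this spectrum is unchanged when $X_\C$ is replaced first by $(X_\C)_{\ge n}$ and then by $\Theta_nX$. This gives natural isomorphisms respecting $\zeta$ and products.

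Both versions of $\gamma$ have kernel $\im(1-\psi)$ and image $\ker\zeta$. On the object representing $X\mapsto\pi_{n+1}X_\C$, this image is infinite cyclic. So the two versions agree up to a sign depending only on $n$. Both satisfy $\gamma(w\cdot\zeta t)=\gamma(w)\cdot t$. Taking $t\in\pi_1(KT\otimes\Sigma KO)$ to be the suspended unit shows that the sign is independent of $n$. If it is $-1$, compose the isomorphisms with $\psi_T$. This operation is multiplicative and satisfies $\zeta\psi_T=\zeta$ and $\psi_T\gamma=-\gamma$.

Finally, $\zeta\ve r=\zeta\tr$, and $\zeta$ is injective on $F(b,n,\C)^T_n$. So $\ve r$ corresponds to $\tr$ by naturality. In the same way $\beta_T$ corresponds to $\beta^2$, since $\zeta$ is injective on $KT_4(\R)$.
\end{proof}

\begin{prop}\label{model}
Let $X=\mathbf K(A)$, and let $C$ be a chain model of $M=K\crt(A)$. There are equivalences $\phi_n\colon C_{[n,n+1]}\to\Theta_nX$, compatible with $\beta$, which induce the identity of $M^U$ on homology. The inverses of the maps $H^T_n(\phi_n)$ form an isomorphism $\lambda\colon M^T\to H^T_*(C)$, which is determined by
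\begin{gather*}
\lambda\gamma=\gamma,\qquad\lambda\ve r=\tr,\qquad\lambda\beta_T=\beta^2\lambda,\qquad\lambda(\ve b)=(x_b,0)\quad(b\text{ real}),\\
\lambda(b)=(x_b,y_b),\qquad\lambda(\ve\tau b)=((1+\psi)y_b,0)\quad(b\text{ self-conjugate}).
\end{gather*}
\end{prop}

\begin{proof}
We first treat $C(P)$ and the realization $\mathbf P$ of $P$, one generator at a time. It is enough to define $\phi$ in two consecutive degrees and extend by $\beta$. For a real or complex generator, each truncation has only one nonzero homology group, and this determines $\phi$. The formula for $\lambda(\ve b)$ holds because $\zeta$ is injective in that degree.

Let $b$ be self-conjugate of degree $n$. The truncation to $[n,n+1]$ is $\Z Gy_b\to\Z Gx_b$, and this complex represents $H^T_n$ on the derived category. Let $\phi_n$ correspond to $b$. It takes $[x_b]$ to $\zeta b$. We have
$$\gamma((1+\psi)y_b)=2(x_b,y_b)-\tr x_b,\qquad\gamma c\tau b=2b-\ve r\zeta b.$$
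Since $\gamma$ is injective on $F(b,n,T)^U_{n+1}=\Z c\tau b$, it follows that $\phi_n$ takes $[(1+\psi)y_b]$ to $c\tau b$.

The truncation to $[n+1,n+2]$ has zero differential. On its summand $\Z(1+\psi)y_b=\Theta_{n+1}(\Sigma^{n+1}KO)$, define $\phi_{n+1}$ by the map $\Sigma^{n+1}KO\to\mathbf P$ representing $\tau b$. On the summand in degree $n+2$, use the inclusion of the top homology group. Naturality gives the formula for $\lambda(\ve\tau b)$.

Now realize $P\to M$ by a map $\mathbf P\to X$. The complex $C$ is the cone of a map $Q^U\to C(P)$ which is injective on homology. Hence
$$Q^U_{[n,n+1]}\to C(P)_{[n,n+1]}\to C_{[n,n+1]}$$
is a cofibre sequence. Its first term consists of free $\Z G$-modules with zero differential. The composite from that term to $\Theta_nX$ vanishes on homology, so it is zero. We therefore obtain $\phi_0$ and $\phi_1$ on $C$, and we extend by $\beta$. They induce the identity of $P^U/Q^U$, and the formulas for $\lambda$ pass from $P$ to $M$.

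These formulas determine $\lambda$. Indeed, by (F1) and the equality $\ker\zeta=\im\gamma$, the group $P^T$ is generated over $\Z[\beta_T^{\pm1}]$ by the listed elements and the images of $\gamma$ and $\ve r$.
\end{proof}

\subsection{Tensor Products of Chain Models}

Let $X=\mathbf K(A)$ and $Y=\mathbf K(B)$. Let $C$ and $C'$ be chain models of $M=K\crt(A)$ and $N=K\crt(B)$. Put
$$\Pi=M\otimes N,\qquad H=H_*(C\otimes_{\Lambda_0}C'),\qquad H^T=H^T_*(C\otimes_{\Lambda_0}C'),$$
with $\psi$ acting diagonally. The K\"unneth theorems for complexes and for $KU$-modules embed $\Pi^U$ in both $H$ and $\pi_*(X\otimes Y)_\C$.

\begin{prop}\label{compare}
There is a $\Lambda$-linear isomorphism $\Phi\colon H\to\pi_*(X\otimes Y)_\C$ which is the identity on $\Pi^U$. There is also an isomorphism $\Phi^T$ from the subgroup $\zeta^{-1}(\Pi^U)$ of $H^T$ to the subgroup $\zeta^{-1}(\Pi^U)$ of $\pi_*(KT\otimes X\otimes Y)$, such that
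$$\Phi^T\gamma=\gamma\Phi,\qquad\Phi^T(\tr u)=\ve ru,\qquad\Phi^T(\lambda t\times\lambda t')=t\cdot t'$$
for $u\in\Pi^U$, $t\in M^T$ and $t'\in N^T$.
\end{prop}

\begin{proof}
Fix $n$. Put $D^a=C_{\ge a}\otimes_\Z C'_{\ge n-a}$ and $D=D^0\oplus D^1$. These tensor products are derived, since all terms are free abelian. We have equivariant maps
$$C\otimes_{\Lambda_0}C'\xleftarrow{\ \mu\ }D\xrightarrow{\ \nu\ }\Theta_n(X\otimes Y),$$
where $\mu$ is the evident map and $\nu$ is obtained from $\phi_a\otimes\phi'_{n-a}$ and the pairing. On $H_n(D)=\Pi^U_n$, both induce the inclusion.

Let $W\subseteq H_{n+1}(D)$ be the subgroup generated by products of homology classes. Both $\mu$ and $\nu$ restrict to the same surjection $W\to\Pi^U_{n+1}$. Call its kernel $K$. We claim that both induce isomorphisms from
$$H_{n+1}(D)/W=\bigoplus_{a=0,1}\tor^\Z(M^U_a,N^U_{n-a})$$
to their targets modulo $\Pi^U_{n+1}$. For $\mu$, this is naturality of the algebraic K\"unneth sequence.

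For $\nu$ we may forget the $G$-action. On $H_{n+1}(D^a)$, it is the natural map
$$\pi_{n+1}\bigl((X_\C)_{\ge a}\otimes_{ku}(Y_\C)_{\ge n-a}\bigr)\to\pi_{n+1}(X_\C\otimes_{KU}Y_\C).$$
Realizing free resolutions of the even and odd homotopy groups gives $X_\C\simeq X_0\oplus X_1$. Here $X_a$ is the cofibre of a map $F_1\to F_0$ between sums of copies of $\Sigma^aKU$ which is injective on homotopy. The summand $X_{1-a}$ contributes only product classes to $H_{n+1}(D^a)$. With $F_i$ in place of $X_\C$, the displayed map is bijective, as is its analogue on $\pi_n$. The sequence $F_1\to F_0\to X_a$ remains a cofibre sequence after truncation, so the five lemma gives a bijection for $X_a$. This bijection matches the subgroups of products. Summing over $a$ proves the claim.

Thus $\mu$ and $\nu$ are surjective on $H_{n+1}$, with the same kernel $K$. This defines $\Phi$ in degree $n+1$, and $\Phi$ commutes with $\psi$. Multiplication by $\beta$ in the second factor carries the construction for $n$ to that for $n+2$, so $\Phi$ is $\Lambda$-linear.

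Next apply (\ref{HT}) to $\mu$ and $\nu$. Each is injective on $H_n$ with image $\Pi^U_n$, and surjective on $H_{n+1}$ with kernel $K$. It follows that on $H^T_n$ each has image $\zeta^{-1}(\Pi^U_n)$ and kernel $\gamma K$. This defines $\Phi^T$.

Lemma~\ref{theta} and naturality give the three formulas, the last one for $|t|=0,1$. For other degrees, use the equivariant isomorphisms $\beta^{-i}\otimes\beta^i\colon D^{a+2i}\to D^a$. They commute with $\mu$, and they commute with $\nu$ because the pairings are associative and commutative.
\end{proof}

\section{The K\"unneth Formula}\label{s4}

\subsection{The Statement of the Formula}

We keep the notation $M,N,\Pi,H,H^T$. Let $E=K\crt(A\otimes B)$, and let $V$ be $\tor(M,N)$ with degrees raised by one. The next three theorems make up the main theorem.

\begin{thm}\label{exist}
If $\C\otimes A$ is in the K\"unneth class, there is a natural exact sequence
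$$0\to\Pi\xrightarrow{\alpha}E\xrightarrow{\partial}V\to0$$
for every $B$, where $\alpha$ is the external product. Conversely, if such a sequence exists for every $B$, then $\C\otimes A$ is in the K\"unneth class.
\end{thm}

In the remaining results of this section, we assume that $\C\otimes A$ is in the K\"unneth class. Call $w\in H$ \emph{admissible} if $(1+\psi)w\in\Pi^U$.

\begin{thm}\label{formula}
There is a unique homomorphism $j\colon\Pi^T\to H^T$ with
$$j(t\otimes t')=\lambda t\times\lambda t',\qquad j(\gamma u)=\gamma u,\qquad j(\ve ru)=\tr u.$$
It is injective, and $\theta(w)=j^{-1}\gamma w$ is defined for every admissible $w$. Moreover, the following hold.
\begin{enumerate}
\item[\rm(1)] The rule $\vartheta[w]=\theta(\beta w)$ defines an injection $\vartheta\colon h_n(H)\to\Pi^T_{n+1}$. The core of $K\crt(A\otimes B)$ is isomorphic to
$$\bigl(H,\quad\delta=\vartheta^{-1}\ve\tau\vartheta,\quad I=\ker(\tau\beta_T^{-1}\vartheta)\bigr),$$
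where the operations are those of $\Pi$. Hence $K\crt(A\otimes B)\cong M(p)$, where $p$ is constructed from this triple as in Proposition~\ref{core}.
\item[\rm(2)] Let $\widetilde E$ be acyclic with complex part $H$. Let $\widetilde\alpha\colon\Pi\to\widetilde E$ be a morphism whose complex part is the inclusion, such that $\gamma w=\widetilde\alpha\theta(w)$ for all admissible $w$. Then there is an isomorphism $f\colon E\to\widetilde E$ with $f\alpha=\widetilde\alpha$. The pair $(E,\alpha)$ itself has these properties when $E^U$ is identified with $H$ by $\Phi$.
\end{enumerate}
\end{thm}

Note that $H$, $j$ and $\theta$ are constructed from $M$ and $N$ alone.

\begin{thm}\label{split}
The sequence of Theorem~\ref{exist} has the following properties.
\begin{enumerate}
\item[\rm(1)] There is a $CRT$-morphism $s\colon V\to E$ with $\partial s=2$.
\item[\rm(2)] The module $\Pi$ is acyclic if and only if $V$ is acyclic, if and only if $h_*(V^U)=0$.
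\item[\rm(3)] The sequence splits if and only if $h_*(V^U)=0$ and $\Pi^U$ is a direct summand of the $\Lambda$-module $H\cong E^U$.
\end{enumerate}
\end{thm}

\subsection{The Proof of the Formula}

\begin{proof}[Proof of Theorem~\ref{exist}]
Suppose that $D=\C\otimes A$ is in the K\"unneth class. Then
$$\mathbf K(D)\otimes_{KU}\mathbf K(D')\to\mathbf K(D\otimes_\C D')$$
is an equivalence for separable $D'$ with free $K$-theory. Spatial tensor products preserve mapping cones, so the geometric resolutions of \cite{Sch} extend this to all separable $D'$. Continuity extends it to all $D'$. Hence the cofibre $Z$ of $X\otimes Y\to\mathbf K(A\otimes B)$ satisfies $KU\otimes Z=0$. This means that $\eta$ acts invertibly on $\pi_*Z$. Since $\eta^3=0$, we get $Z=0$, so $E=\pi\crt(X\otimes Y)$.

By Lemma~\ref{realize}, a standard resolution of $M$ is realized by a cofibre sequence $\mathbf Q\to\mathbf P\to X$. The external product is a $CRT$-pairing \cite[Section 4.1]{Boe}. For free $F$, the map $F\otimes N\to\pi\crt(\mathbf F\otimes Y)$ is bijective by (F3) and (F4). Tensoring the cofibre sequence with $Y$ therefore exhibits $E$ as an extension of the kernel of $Q\otimes N\to P\otimes N$ by its cokernel. This is the required sequence. Naturality follows by lifting maps to the realized resolutions.

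For the converse, let $B$ be a complex algebra $D'$ with free $K$-theory, regarded as a real algebra. Then $\C\otimes B\cong D'\oplus\overline{D'}$, so $N$ is free by (F2). Thus $\alpha$ is bijective. The product map for $D$ and $D'$ is a direct summand of its complex part.
\end{proof}

This proof embeds $V$, up to a shift, in $Q\otimes N$, where $Q$ has only complex generators. Therefore \emph{$V$ is reduced}. Both of the following proofs rest on this fact.

\begin{proof}[Proof of Theorem~\ref{formula}]
Identify $E^U$ with $H$ by $\Phi$. Since $\alpha(\Pi^T)\subseteq\zeta^{-1}(\Pi^U)$, we may put $j=(\Phi^T)^{-1}\alpha$. This map is injective, and it has the stated values by Proposition~\ref{compare}. It is unique by (F5).

If $w$ is admissible, then $(1+\psi)\partial w=0$. So $\partial\gamma w=0$ by Lemma~\ref{reduced}(1), and $\gamma w\in\alpha(\Pi^T)$. Since $\Phi^T$ commutes with $\gamma$, the element $\theta(w)$ is defined, and
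\begin{equation}\label{key}
\gamma w=\alpha\theta(w)\quad\text{in }E.
\end{equation}

(1) If $w$ is invariant, then $(1+\psi)\beta w=0$, so $\beta w$ is admissible. By acyclicity of $E$, we have $\gamma\beta w=0$ exactly when $w\in\im(1+\psi)$. Hence $\vartheta$ is well defined and injective. For $t\in E^T$, equation (\ref{key}) gives $\alpha\vartheta[\zeta t]=\eta_Tt$. Therefore
$$\alpha\vartheta\delta[\zeta t]=\alpha\vartheta[\zeta\ve\tau t]=\eta_T\ve\tau t=\ve\tau\eta_Tt=\alpha\ve\tau\vartheta[\zeta t].$$
This proves the formula for $\delta$. Next, $[w]\in I$ exactly when $w\in\im c=\ker r\beta^{-1}$, and
$$r\beta^{-1}w=\tau\beta_T^{-1}\gamma\beta w=\alpha\tau\beta_T^{-1}\vartheta[w].$$
This proves the formula for $I$.

(2) The last assertion is (\ref{key}). Consider the natural maps from $\Pi\oplus L(H)$ to $E$ and to $\widetilde E$. We show that the second kills the kernel of the first. This is clear in the complex part.

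Suppose that $\alpha u+rw=0$ in $E^O$. Applying $c$ shows that $w$ is admissible. Then (\ref{key}) gives $u+\tau\theta(w)=0$, so $\widetilde\alpha u+rw=0$ in $\widetilde E$.

Suppose that $\alpha u+\ve rw_0+\gamma w_1=0$ in $E^T$. By (\ref{detect}), both $w_0$ and $w_1$ are admissible. Then $u+\ve\tau\theta(w_0)+\theta(w_1)=0$, and again the corresponding element of $\widetilde E$ vanishes.

We obtain a morphism to $\widetilde E$ from the image of $\Pi\oplus L(H)$ in $E$. This image has complex part $H$. By Lemma~\ref{extend}, the morphism extends to $f\colon E\to\widetilde E$. Then $f\alpha=\widetilde\alpha$, and $f$ is bijective by (F3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{split}]
(1) The map $E^U\to V^U$ has a $\Lambda_0$-linear section. To see this, split $X_\C$ and $Y_\C$ by parity as in Proposition~\ref{compare}. For each pair of summands, the tensor term and the Tor term lie in opposite parities.

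Let $J=K\crt(\C)\otimes V$. The homomorphisms $\R\to\C\to M_2(\R)$ induce morphisms $V\to J\to V$ with composite $2$. The module $J$ is reduced, and $J^U=W\oplus\psi W$ by (F5). By Lemma~\ref{reduced}(2), morphisms out of $J$ correspond to $\Lambda_0$-linear maps out of $W$. So $J\to V$ lifts to $E$. Composing the lift with $V\to J$ gives $s$.

(2) Since $E$ is acyclic, $\Pi$ is acyclic exactly when $V$ is. Now apply Lemma~\ref{reduced}(3) to $V$.

(3) If the sequence splits, then its complex part splits, and $V$ is acyclic as a summand of $E$. Conversely, if $h_*(V^U)=0$, then Lemma~\ref{reduced}(2) extends a $\Lambda$-linear section $V^U\to E^U$ to a section $V\to E$.
\end{proof}

\subsection{Consequences for Splitting}

\begin{cor}\label{parity}
Suppose that $\delta=0$ in the cores of $M$ and $N$. This holds, for example, if each of $KU_*(A)$ and $KU_*(B)$ lies in a single parity. Then (\ref{KF}) splits if and only if $h_*(V^U)=0$.
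\end{cor}

\begin{proof}
The resolutions of Proposition~\ref{core} have no self-conjugate generators. So the chain models and their tensor product are graded by resolution degree. Then $\Pi^U$ is the summand of $H$ in resolution degree zero.
\end{proof}

For the next two results, recall that every countable acyclic $CRT$-module is the united $K$-theory of a separable nuclear real C*-algebra satisfying the universal coefficient theorem \cite[Theorem 2.1]{Boe3}.

\begin{cor}
Suppose that $KU_0(A)$ and $KU_1(A)$ are finitely generated. Then (\ref{KF}) splits for every $B$ if and only if the $2$-primary torsion subgroup of each has the form $S'\oplus\psi S'$.
\end{cor}

\begin{proof}
If the condition holds, then $V^U$ is the sum of an odd torsion module and a module $W\oplus\psi W$, where $W$ is a $\Lambda_0$-submodule. Both have $h_*=0$. A $\Lambda_0$-linear section can be made equivariant by averaging on the first summand and by extending from $W$ on the second. So Theorem~\ref{split} applies.

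Conversely, let $S$ be one of the two subgroups, and put $S^\vee=\Hom(S,\mathbb Q/\Z)$. Lemma~\ref{Mp}, with real generators representing a basis of $h_*$, produces a countable acyclic $N$ with $N^U_0=S^\vee$ and $N^U_1=0$. Realize $N$ by an algebra $B$. Then $\tor^\Z(S,S^\vee)\cong\Hom(S,S)$ is a summand of one degree of $V^U$, so its Tate cohomology vanishes. Hence $1_S=f+\psi f\psi$ for some additive map $f$. By Higman's criterion, $S$ is a summand of $\Z G\otimes S$. The latter is a sum of modules $\Z_{2^i}[G]$, whose endomorphism rings are local. By the Krull--Schmidt theorem, $S$ is also such a sum.
\end{proof}

\begin{ex}
All three terms of (\ref{KF}) can be acyclic while the sequence does not split. Realize the modules
$$M=\frac{F(b,0,T)\oplus F(b',2,\R)}{\langle4\zeta b+\beta^{-1}cb'\rangle},\qquad N=\frac{F(b'',0,\C)}{\langle(\psi-3)b''\rangle}.$$
Then $M^U_0=\Z_8$ and $M^U_1=\Z$ have $\psi=1$. Also $N^U_0=\Z_8$ has $\psi=3$, and $N^U_1=0$. So $\Pi^U_1$ and $V^U_1$ are both $\Z_8$ with $\psi=3$, while $V^U_0=0$. Thus $h_*(V^U)=0$.

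We may compute $H$ from $C\otimes_\Z N^U_0$. In $C$ we have $de=4x_b+\beta^{-1}x_{b'}$, so $z=(1+\psi)e+4y_b$ satisfies $dz=8x_b$. Then $z\otimes1$ is a cycle, and
$$(\psi-3)(z\otimes1)=4\,((1+\psi)y_b)\otimes1.$$
This is four times a generator of $\Pi^U_1$. Hence $\psi-3$ kills both outer terms in degree one, but not the middle term.
\end{ex}

\section{Application: Real Forms of the Cuntz Algebras}\label{s5}

\subsection{The Two Real Forms}

For even $k$, the Cuntz algebra $\cO_{k+1}$ has exactly two real forms \cite{BRS}. They are $\cO^\R_{k+1}$ and an exotic form $\cE_{k+1}$, and they have different united $K$-theory. In each case $KU_1=0$, and the unit generates $KU_0=\Z_k$. Hence $\delta=0$ and $I_0\ne0$. By Lemma~\ref{labels}, $I_s\neq0$ for exactly one $s\in\{2,6\}$. Proposition~\ref{core} shows that the united $K$-theory is
$$M(k,s)=\frac{F(b_0,0,\R)\oplus F(b_s,s,\R)}{\langle\frac k2cb_0+\beta^{-s/2}cb_s\rangle}.$$
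The tables in \cite[Section 5.1]{Boe} give $s=2$ for $\cO^\R_{k+1}$, so $s=6$ for $\cE_{k+1}$.

\subsection{The United $K$-Theory of Their Tensor Products}

Let $g=\gcd(k,l)$. By Corollary~\ref{parity}, the K\"unneth sequence for any real forms of $\cO_{k+1}$ and $\cO_{l+1}$ splits if and only if $g$ is odd.

From now on let $k$ and $l$ be even, and put $m=g/2$, $\bar k=k/g$ and $\bar l=l/g$. For each tensor product, $KU_0$ and $KU_1$ are $\Z_g$ with $\psi=1$, so every $h_n$ is $\Z_2$. Table~\ref{t1} gives the rest of the core, and hence determines the united $K$-theory. Cases (i) and (ii) are the products treated in \cite{Boe}. Table~\ref{t2} lists the real $K$-groups in the other cases. There $\Gamma=\Z_4$ for odd $m$, and $\Gamma=\Z_2^2$ for even $m$.

\begin{table}[ht]
\caption{Cores of the tensor products}\label{t1}
$$\begin{array}{|c|c|l|c|c|}\hline
&\text{algebra}&\text{case}&\delta\ne0\text{ on}&n\text{ with }I_n\ne\im\delta\\\hline\hline
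\text{(i)}&\cO^\R_{k+1}\otimes\cO^\R_{l+1}&kl/4\text{ even}&\text{none}&0,1,2,3\\
\text{(ii)}&&kl/4\text{ odd}&h_3,h_7&1,2\\\hline
\text{(iii)}&\cO^\R_{k+1}\otimes\cE_{l+1}&\bar l\text{ even}&\text{none}&0,2,5,7\\
\text{(iv)}&&\bar k\text{ even}&\text{none}&0,1,6,7\\
\text{(v)}&&\bar k\bar l\text{ odd}&h_1,h_5&0,7\\\hline
\text{(vi)}&\cE_{k+1}\otimes\cE_{l+1}&kl/4\text{ even}&\text{none}&0,3,5,6\\
\text{(vii)}&&kl/4\text{ odd}&h_3,h_7&5,6\\\hline
\end{array}$$
\end{table}

\begin{table}[ht]
\caption{The groups $KO_n$ of the tensor products}\label{t2}
$$\begin{array}{|c|c|c|c|c|c|c|c|c|}\hline
n&0&1&2&3&4&5&6&7\\\hline\hline
\text{(iii)}&\Z_g\oplus\Z_2&\Z_g\oplus\Z_2&\Gamma&\Z_2&\Z_g&\Z_g&\Z_2&\Gamma\\
\text{(iv)}&\Z_{2g}\oplus\Z_2&\Z_{2g}\oplus\Z_2&\Z_2^2&\Z_2&\Z_m&\Z_m&\Z_2&\Z_2^2\\
\text{(v)}&\Z_g\oplus\Z_2&\Z_g\oplus\Z_2&\Gamma&\Z_2&\Z_m&\Z_m&\Z_2&\Gamma\\
\text{(vi)}&\Z_{2g}&\Z_m\oplus\Z_2&\Z_2&\Z_2&\Z_m\oplus\Z_2&\Z_{2g}&\Z_2^2&\Z_2^2\\
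\text{(vii)}&\Z_{2g}&\Z_g&0&0&\Z_g&\Z_{2g}&\Z_2^2&\Z_2^2\\\hline
\end{array}$$
\end{table}

\begin{proof}[Computation of Table~\ref{t1}]
Put $a=k/2$. The chain model of $M(k,s)$ is generated by $x=x_{b_0}$, $v=\beta^{-s/2}x_{b_s}$ and $e$, with $\psi x=x$, $\psi v=-v$ and $de=ax+v$. Put $z=(1+\psi)e$, so that $dz=kx$. We use primes for the model of $M(l,s')$ and omit tensor signs.

The groups $H_0$ and $H_1$ are generated by $xx'$ and $w=\bar lzx'-\bar kxz'$. So $h_0,\dots,h_3$ are generated by
$$u_0=[xx'],\qquad u_1=[w],\qquad u_2=[m\beta xx'],\qquad u_3=[m\beta w].$$
We have $[\beta vx']=\bar ku_2$, $[\beta xv']=\bar lu_2$ and $[vv']=aa'u_0$. Clearly $u_0\in I_0$. A periodic translate of $u_2$ lies in $I_s$ if $\bar k$ is odd, and in $I_{s'}$ if $\bar l$ is odd. In particular, $\delta u_0=\delta u_2=0$.

Let $f_1=\beta(\bar lex'-\bar kxe')$ and $f_3=ev'-axe'$. Direct calculation gives
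\begin{align*}
(1-\psi)f_1&=\beta w,&df_1&=\beta(\bar lvx'-\bar kxv'),\\
(1-\psi)f_3+d(ze')&=-mw,&df_3&=vv'-aa'xx'.
\end{align*}
Thus $\gamma(\beta w)=(-df_1,0)$ and $\gamma(mw)=(df_3,0)$ in $H^T$. Applying $j^{-1}$ gives
\begin{align*}
\vartheta u_1&=\bar k\,\beta_T^{(2-s')/4}\ve(b_0b'_{s'})-\bar l\,\beta_T^{(2-s)/4}\ve(b_sb'_0),\\
\vartheta u_3&=\beta_T^{(4-s-s')/4}\ve(b_sb'_{s'})-aa'\beta_T\ve(b_0b_0').
\end{align*}

Consider an element $t=\beta_T^i\ve y$ of $\Pi^T$. If $i$ is odd, then $\tau t=0$. If $i$ is even, then $\tau\beta_T^{-1}t=0$ and $\ve\tau t=\eta_Tt=\vartheta[\zeta t]$. In either case, $\tau$ and $\tau\beta_T^{-1}$ both kill $2t$. Theorem~\ref{formula} now gives
$$\delta u_1=\begin{cases}\bar k\bar l\,u_2&s\ne s',\\0&s=s',\end{cases}\qquad\qquad\delta u_3=\begin{cases}0&s\ne s',\\aa'\beta^2u_0&s=s'.\end{cases}$$
Suppose that $n\in\{1,3\}$ and $\delta u_n=0$. Then in the terms of $\vartheta u_n$ with odd coefficient, the exponents of $\beta_T$ all have the same parity. If they are even, then $u_n\in I_n$. If they are odd, then $\beta^2u_n\in I_{n+4}$. Together with Lemma~\ref{labels}, this gives the table.
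\end{proof}

\begin{proof}[Computation of Table~\ref{t2}]
Write $[i]$ for the shift raising degrees by $i$. Comparing cores shows that the modules in cases (iii), (iv) and (vi) are
$$M(g,2)\oplus M(g,2)[5],\qquad M(g,6)\oplus M(g,6)[1],\qquad M(g,6)\oplus M(g,6)[5].$$
In cases (v) and (vii), Proposition~\ref{core} gives respectively
$$\frac{F(t,1,T)\oplus F(b_0,0,\R)\oplus F(b_7,7,\R)}{\langle c\tau t+m\beta cb_0,\ \ cb_7+m\beta^3\zeta t\rangle},\qquad
\frac{F(t,3,T)\oplus F(b_5,5,\R)\oplus F(b_6,6,\R)}{\langle\zeta t+m\beta^{-1}cb_5,\ \ cb_6+m\beta c\tau t\rangle}.$$

In each presentation, the real part is the quotient of $P^O$ by the elements $r\beta^i\rho$, where $\rho$ runs over the relations. These are evaluated using \cite[Tables 1, 3]{Boe}. For a real generator $b$, the elements $r\beta^icb$ with $i=0,1,2,3$ are $2b$, $\eta^2b$, $\xi b$ and $0$, where $\xi$ generates $KO_4(\R)$. The real part of $F(t,n,T)$ in degrees $n$ through $n+3$ is
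$$\Z\,r\zeta t,\qquad\Z\,\tau t,\qquad\Z_2\,\eta\tau t,\qquad0,$$
with $r\beta\zeta t=\eta\tau t$, $rc\tau t=2\tau t$ and $r\beta c\tau t=0$. The next four degrees are obtained by replacing $t$ with $\beta_Tt$.

This leaves one relation in each degree. For example, in case (v) the group $KO_2$ is $\Z\,\tau t\oplus\Z_2\,\eta^2b_0$ modulo $2\tau t+m\eta^2b_0$, which is $\Gamma$. The other entries in rows (v) and (vii) are read off in the same way. In degrees $0$ through $7$ we also get
$$M(g,2)^O=(\Z_g,\Z_2,\Gamma,\Z_2,\Z_g,0,0,0),\qquad M(g,6)^O=(\Z_{2g},\Z_2,\Z_2,0,\Z_m,0,\Z_2,\Z_2),$$
which give the remaining rows.
\end{proof}

For the products studied in \cite{Boe}, the answer depends only on $g$ and the residues of $k$ and $l$ modulo $4$. This fails for mixed products. The algebras $\cO^\R_5\otimes\cE_9$, $\cO^\R_9\otimes\cE_5$ and $\cO^\R_5\otimes\cE_5$ share these data, but they fall under cases (iii), (iv) and (v), so no two of them are isomorphic.

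\end{document}
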